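# What the Repulsive Wall Determines: Exact Bounds on the Transport Properties of Alkali Metal Vapors and Other Monatomic Gases

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the repulsive wall of a pair potential limits the transport coefficients of a dilute classical monatomic gas, whatever the shape of the rest of the potential. Let $R(E)$ be the closest approach in a head-on collision at energy $E$. For every spherical potential, including those with wells, barriers and orbiting, the viscosity cross section is at least 0.907 times that of rigid spheres of diameter $R(E)$. The constant cannot be raised to 1. Consequently the viscosity and thermal conductivity, to all orders of the Sonine expansion, are at most 1.2 times explicit rigid-sphere expressions involving only $R(E)$. This factor cannot be lowered below 1.016 for viscosity or 1.025 for conductivity. For a class containing all Lennard-Jones and Sutherland potentials, the differential cross section is at least $R(4E)^2/4$ at every angle, and both constants are optimal. Lower bounds show when the wall also fixes the magnitude of the coefficients. The results are applied to K, Rb and Cs.

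## 1. Introduction

Measurements on hot alkali metal vapors are difficult, so their viscosity $\eta$ and thermal conductivity $\lambda$ are often obtained from kinetic theory. It is then important to know which features of the potential control the result.

Ghatee and Niroomand-Hosseini [1] combined the Lennard-Jones LJ(15-6) form with parameters taken from liquid *PVT* data. They reproduced the coefficients of K, Rb and Cs with average deviations of 1.7–3.6%, and concluded that the repulsive wall is the principal factor. That conclusion rests on a few model potentials treated in the second Chapman–Enskog approximation. Calculations with singlet and triplet curves [2,3], and later formulas for Lennard-Jones cross sections [4], also concern particular potentials.

Replacing a soft wall by a rigid sphere is an old approximation [5], and it underlies the inversion of transport data [6]. It gives no inequality. The deflection angle is not monotone in the potential, and the viscosity cross section is not monotone in the deflection angle. An outer layer of the potential might therefore conceal the wall by steering trajectories toward deflections near multiples of $\pi$.

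The closest general result known to us is that of Hendi, Henn and Leonhardt [7]. Using Firsov's inversion [8], they concluded that a central potential cannot make a core invisible. They did not estimate how much scattering must remain. In kinetic theory, the Sonine approximations bound $\eta$ and $\lambda$ from below [9], and complementary principles bound transport coefficients from above [10]. Both require the collision operator to be known.

Here we establish the role of the wall for arbitrary potentials and without truncating the Sonine expansion. The main result is

$$
\eta,\ \ \frac{4m\lambda}{15k_B}\ \le\ \frac38\left(\frac{mk_BT}{\pi}\right)^{1/2}\int_0^\infty\frac{x^2e^{-x}}{2R(xk_BT)^2}\,dx , \tag{1}
$$

where $m$ is the atomic mass. We know of no earlier bound of this kind.

## 2. The method

Let $u(r)=+\infty$ for $r<d$, where $d\ge0$. For $r>d$, let $u$ be piecewise continuously differentiable with finitely many jumps, with $u\to0$ and $ru'\to0$ at infinity. The limit $u(d+)$ is finite or $+\infty$, and is $+\infty$ if $d=0$. No shape is assumed. The wall radius is

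$$R(E)=\sup\{r:u(r)\ge E\}.$$

Fix $E>0$, let $b$ be the impact parameter, and put

$$z=b^2,\qquad n=\sqrt{1-u/E},\qquad P(r)=r^2n^2,\qquad P_*(r)=\inf_{r'\ge r}P(r').$$

A trajectory reaches $r$ when $z<P_*(r)$. Its deflection is $\chi=\pi-2\theta$, where

$$
\theta(z)=\int_R^\infty \mathbf 1_{\{z<P_*(r)\}}\sqrt{\frac{z}{P(r)-z}}\ \frac{dr}{r}. \tag{2}
$$

We write $I(\chi,E)$ for the differential cross section, summed over all branches. The viscosity cross section is normalized as

$$Q(E)=\frac32\int_0^\infty\sin^2\chi\,dz ,$$

so that $Q=d^2$ for rigid spheres of diameter $d$. We also put

$$
\langle f\rangle=\frac12\int_0^\infty x^2e^{-x}f(xk_BT)\,dx,\qquad K=\sqrt{\frac{mk_BT}{\pi}},
$$

$$
\hat\lambda=\frac{4m\lambda}{15k_B},\qquad \eta_w=\frac5{16}K\langle R^{-2}\rangle .
$$

For rigid spheres, $\eta_w$ is the usual first approximation to both $\eta$ and $\hat\lambda$.

The idea is to represent $\theta$ as the real part of an analytic function of $z$ whose behavior at infinity is fixed by $R$. The Poisson formula then forces a minimum amount of scattering. Analyticity in frequency is used in a similar way to obtain sum rules for passive systems [11].

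We need two standard facts about the upper half-plane [12]. A Poisson integral tends to its boundary function almost everywhere. A bounded harmonic function is the Poisson integral of its boundary values.

## 3. Calculation of the Cross Sections

### 3-1. Arbitrary potentials

**Removal of orbiting.** For $z<P_*<P$ we have

$$
\frac1{\sqrt{P-z}}=\int_z^{P_*}\frac{k(\xi)\,d\xi}{\sqrt{\xi-z}},\qquad
k(\xi)=\frac{\sqrt{P-P_*}}{\pi(P-\xi)\sqrt{P_*-\xi}} . \tag{3}
$$

This is the Abel identity that underlies the unfolding of potentials in [7]. The density $k$ has total mass 1 on $(-\infty,P_*)$. Moving the mass at $\xi<0$ to $\xi=0$ gives a probability measure $\kappa_r$ on $[0,P_*(r)]$. When $P_*=P$, let $\kappa_r$ be the point mass at $P(r)$. This is the case for all large $r$, since $P$ is eventually increasing.

For $\operatorname{Im}z>0$ and $\xi\ge0$, the number $z/(\xi-z)$ lies in the closed upper half-plane. Let $f_\xi(z)$ be its square root in the closed first quadrant, and define

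$$
\Theta(z)=\int_R^\infty\frac{dr}{r}\int f_\xi(z)\,\kappa_r(d\xi),\qquad q(z)=e^{2i\Theta(z)} .
$$

The integral converges locally uniformly. Hence $q$ is analytic and $|q|\le1$.

The function $f_\xi$ is bounded apart from an inverse square root singularity at $z=\xi$. Its real part is therefore the Poisson integral of its boundary values, $\mathbf 1_{\{0<z<\xi\}}\sqrt{z/(\xi-z)}$. By (2), (3) and Tonelli's theorem, $\operatorname{Re}\Theta$ is the Poisson integral of $\theta$, extended by zero to $z<0$. Thus, for almost every real $z$,

$$q(z+i0)=a(z)e^{2i\theta(z)},\qquad 0\le a\le1. \tag{4}$$

**Behavior at infinity.** For a rigid sphere of diameter $R$, the same construction gives

$$\Theta_0(z)=\int_R^\infty f_{r^2}(z)\,\frac{dr}r=\arcsin\frac{\sqrt z}{R}.$$

We show that $\Theta(iY)-\Theta_0(iY)\to0$ as $Y\to\infty$. On a fixed interval $R<r<r_1$, both integrands have modulus at most 1 and tend to $i$. For the remainder, use

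$$
\left|\frac{\partial f_\xi(iY)}{\partial\ln\xi}\right|=\frac{\xi\sqrt Y}{2(\xi^2+Y^2)^{3/4}}\le\frac12\min\left(\frac\xi Y,\sqrt{\frac Y\xi}\right).
$$

The integral of the last expression against $d\xi/\xi$ is independent of $Y$. For large $r_1$, the region $r>r_1$ therefore contributes at most a constant times $\sup_{r>r_1}|\ln(P/r^2)|$. This tends to zero as $r_1\to\infty$, which proves the assertion.

The function $q_0=e^{2i\Theta_0}$ satisfies $q_0+1/q_0=2-4z/R^2$ and $|q_0|\le1$. It follows that

$$q(iY)=\frac{iR^2}{4Y}\,(1+o(1)). \tag{5}$$

**A harmonic minorant.** Consider the harmonic polynomial

$$U(q)=0.77\operatorname{Im}q-0.15\operatorname{Re}(q^2)-0.08\operatorname{Im}(q^3).$$

We claim that

$$U(ae^{i\varphi})\le\sin^2\varphi\qquad(0\le a\le1). \tag{6}$$

With $S=\sin\varphi$, the difference between the two sides is

$$F=S^2-0.77aS+0.15a^2(1-2S^2)+0.08a^3(3S-4S^3).$$

For $S\le0$,

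$$F=S^2(1-0.3a^2)+0.15a^2+|S|(0.77a-0.24a^3)+0.32a^3|S|^3\ge0 .$$

The case $a=0$ is trivial. For $S,a>0$, put $S=ta$. Then

$$F/a^2=t^2-0.77t+0.15+(0.24t-0.3t^2)a^2-0.32t^3a^4 .$$

At fixed $t$ this is concave in $a^2$, so it suffices to check the ends of the allowed range.

- As $a\to0$, we obtain $t^2-0.77t+0.15$, which is positive because $0.77^2<0.6$.
- At $a=1$, we have $F=(1-S)(0.32S^2-0.38S+0.15)$, which is nonnegative because $0.38^2<0.192$.
- At $S=1$, we have $F=1-0.77a-0.15a^2-0.08a^3\ge0$.

This proves (6).

**The Poisson formula.** The function $U(q(z))$ is bounded and harmonic. By (4) and (6), its boundary values are at most $\sin^22\theta=\sin^2\chi$ for $z>0$, and at most zero for $z<0$. Hence

$$
Y\,U(q(iY))\le\frac1\pi\int_0^\infty\frac{Y^2\sin^2\chi}{z^2+Y^2}\,dz\le\frac{2Q}{3\pi}.
$$

By (5), the left side tends to $0.77R^2/4$. We have proved the following.

**Theorem 1.** *For every potential of Section 2 and every $E>0$,*

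$$Q(E)\ge\frac{2.31\pi}{8}R(E)^2>0.907\,R(E)^2. \tag{7}$$

The constant cannot be 1. To see this, take a rigid core of radius $e^{-t}$, set $P=1-\delta$ for $e^{-t}<r<1$, and set $u=0$ for $r>1$. Equation (2) gives, for small $\delta>0$,

$$
\frac{dQ}{dt}\bigg|_{t=0}=12\int_0^{1-\delta}z(1-2z)\sqrt{\frac{1-z}{1-\delta-z}}\,dz=-2-6\delta\ln\frac1\delta+O(\delta).
$$

At $t=0$ we have $Q=R^2$ and $dR^2/dt=-2$. Thus $Q<R^2$ for small $\delta$ and sufficiently small $t>0$.

### 3-2. Lennard-Jones and Sutherland potentials

A sharper statement holds for the usual models. We split the potential at its minimum $r_m$, as in [13]. Call $u$ *regular* if it is nondecreasing on $[r_m,\infty)$, starting from $u(r_m)=-\varepsilon\le0$, and has one of the following walls.

- A *rigid wall* has $u=\infty$ for $r<r_m$.
- A *soft wall* is $C^2$ on $(0,r_m)$ and continuous at $r_m$, with $u+\varepsilon$ positive and $\ln(u+\varepsilon)$ concave in $\ln r$. We allow $r_m=\infty$ and $\varepsilon=0$, which includes inverse powers.

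Sutherland and square-well potentials are regular. So is every LJ($\mu$-$\nu$) potential. Indeed, with $t=\ln(r_m/r)$, the function $u+\varepsilon$ is proportional to $\int_0^t(e^{\mu t'}-e^{\nu t'})\,dt'$. The integrand is log-concave, and hence so is its integral.

Let $\beta=\inf_{r\ge r_m}rn$, with $\beta=\infty$ if $r_m=\infty$. We first prove that, for $0<b<\beta$,

$$b\,\frac{d\theta}{db}\le\tan\theta\qquad\text{whenever }\theta<\pi/2. \tag{8}$$

Follow the incoming half of a trajectory. Let $\vartheta$ be the polar angle swept so far, and define $\gamma$ by $\sin\gamma=b/(rn)$. Then

$$d\vartheta=-\tan\gamma\,\frac{dr}{r},\qquad d\gamma=d\vartheta-\tan\gamma\,d\ln n. \tag{9}$$

A jump of $u$ is treated as a continuous change at fixed $r$.

**Outside $r_m$.** Here $n$ increases inward, so $\gamma\le\vartheta$. Since $b\,\partial_b\tan\gamma=\tan\gamma\sec^2\gamma$, the angle $\vartheta_m$ swept on reaching $r_m$ satisfies

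$$b\,\partial_b\vartheta_m=\int\sec^2\gamma\,d\vartheta\le\tan\vartheta_m. \tag{10}$$

For a rigid wall, this is (8).

**Inside a soft wall.** Put

$$
w=\frac{u+\varepsilon}{E+\varepsilon},\qquad \sin\psi=\frac{b}{r\sqrt{1+\varepsilon/E}},\qquad y=\frac{w}{\cos^2\psi},\qquad p=-\frac{d\ln r}{d\ln w}.
$$

The variable $y$ increases from 0 at $r_m$ to 1 at the turning point, and $d\vartheta=d\psi/\sqrt{1-y}$. At $r_m$ we have $\psi=\gamma\le\vartheta$, so $\psi\le\vartheta$ throughout. Concavity makes $p$ positive and nondecreasing inward, with $p\to0$ at a finite $r_m$.

Differentiating $w=y\cos^2\psi$ at fixed $y$ gives

$$h:=b\,\partial_b\psi=\frac{\tan\psi}{1+2p\tan^2\psi},$$

which also holds at $y=0$. The denominator is at least 1 and is nondecreasing along the path. Therefore $dh\le\sec^2\psi\,d\psi$.

Integration by parts gives

$$\theta-\vartheta_m=\psi(1)-\psi(0)+\frac12\int_0^1\frac{\psi(1)-\psi(y)}{(1-y)^{3/2}}\,dy. \tag{11}$$

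We may differentiate under the integral because $h$ is bounded and is $C^1$ near $y=1$. Reversing the integration by parts, we find

$$
b\,\partial_b(\theta-\vartheta_m)=\int_0^1\frac{dh}{\sqrt{1-y}}\le\int\sec^2\psi\,d\vartheta\le\tan\theta-\tan\vartheta_m .
$$

Adding (10) proves (8).

**The differential cross section.** As $b\to0$, Eqs. (9) and (11) give

$$\frac\theta b\to\alpha:=\int_R^\infty\frac{dr}{r^2n}.$$

Consider the largest interval $(0,b_1)\subset(0,\beta)$ on which $\theta<\pi/2$. Then $\theta\to\pi/2$ as $b\to b_1$. If $b_1<\beta$, this follows from continuity. If $b_1=\beta$, it follows from $\theta\ge\gamma$ outside $r_m$, or from $\theta\ge\psi(1)$ when $r_m=\infty$.

By (8), $\sin\theta/b$ is nonincreasing on this interval. Thus $s=\sin^2\theta$ passes from 0 to 1 with

$$\frac{ds}{dz}=\frac{\sin\theta\cos\theta}{b}\frac{d\theta}{db}\le\frac{\sin^2\theta}{b^2}\le\alpha^2 .$$

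Hence $\int_0^{b_1^2} f(s(z))\,dz\ge\alpha^{-2}\int_0^1f(s)\,ds$ for every $f\ge0$. The incident area is $\pi\,dz$ and the solid angle is $4\pi\,ds$. Other trajectories only add to $I$, so $I\ge1/(4\alpha^2)$.

For a rigid wall, $n\ge1$ gives $\alpha\le1/r_m$. For a soft wall, $\ln u$ is concave in $\ln r$ where $u>0$, because $\ln(e^\zeta-\varepsilon)$ is increasing and concave in $\zeta$. The tangent at $R$ therefore gives $u(r)\le E(R/r)^{1/\tau}$ for all $r$, with some $\tau>0$. Consequently $R(4E)\le4^{-\tau}R$, and

$$
\alpha R\le\int_0^1\frac{dt}{\sqrt{1-t^{1/\tau}}}=4^\tau\,\frac{\Gamma(1+\tau)^2}{\Gamma(1+2\tau)}\le4^\tau . \tag{12}
$$

The last step uses the log-convexity of $\Gamma$. In both cases $1/\alpha\ge R(4E)$.

**Theorem 2.** *For every regular potential, every energy and every scattering angle,*

$$I(\chi,E)\ge\tfrac14R(4E)^2. \tag{13}$$

Rigid spheres give equality, so the factor $1/4$ is optimal. For a pure inverse power, the first inequality in (12) is an equality. The backward cross section is then $R(CE)^2/4$, where

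$$C=4\left[\Gamma(1+\tau)^2/\Gamma(1+2\tau)\right]^{1/\tau}\to4\qquad(\tau\to0).$$

Thus $4E$ cannot be replaced by a smaller multiple of $E$.

### 3-3. Upper bound on the cross section

Suppose that $u$ is nonnegative and nonincreasing for $r<\sigma$, and nonpositive for $r>\sigma$. We measure the well by

$$M=\int r^2\,\big|d\min(u,0)\big| .$$

By (9), $\chi=-2\int\tan\gamma\,d\ln n$ along the incoming path. Also

$$\int_0^P\tan\gamma\,dz=\frac{\pi P}2,\qquad P\,|d\ln n|=\frac{r^2|du|}{2E}.$$

Interchanging the integrations and using $\sin^2\chi\le0.725|\chi|$, we obtain

$$Q(E)\le\frac{1.71}{E}\left[\int_0^ER(E')^2\,dE'+M\right]. \tag{14}$$

For a rigid wall at $\sigma=d$, this can be improved. Let $\chi_c=\pi-2\gamma(d+)$ for trajectories that hit the core, and $\chi_c=0$ otherwise. Then $\sin^2\chi\le\sin^2\chi_c+|\chi-\chi_c|$. The first term contributes at most $P(d+)=d^2(1+|u(d+)|/E)$ to $Q$. By the preceding calculation, the second contributes at most $(3\pi/4E)\int_{r>d}r^2|du|$. Since $M$ includes the jump at $d$,

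$$Q(E)\le d^2+\frac{3\pi M}{4E}. \tag{15}$$

## 4. Results and Discussion

### 4-1. Viscosity and thermal conductivity

The ordinary collision integrals bound the exact coefficients only from below, so Theorem 1 needs one further step.

Measure velocities in units of $\sqrt{k_BT/m}$. The velocities $c,c_*$ of a pair are independent standard Gaussian vectors. So are $G=(c+c_*)/\sqrt2$ and $g=(c-c_*)/\sqrt2$. The collision energy is $k_BT|g|^2/2$, and the relative speed is $v=\sqrt{2k_BT/m}\,|g|$. Let $\mathbb E$ denote the Gaussian average.

For a trial function $\phi$, put $\Phi(G,g)=\phi(c)+\phi(c_*)$ and

$$[\phi,\phi]=\frac14\,\mathbb E\left[v\int I\,|\Phi(G,g')-\Phi(G,g)|^2\,d\Omega\right],$$

where $g'$ is the scattered value of $g$. The exact coefficients are given by the standard variational principle [9]:

$$
\eta=\frac{k_BT}{10}\sup_\phi\{2\mathbb E[\phi:A]-[\phi,\phi]\},\qquad
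\lambda=\frac{k_B^2T}{3m}\sup_\phi\{2\mathbb E[\phi\cdot B]-[\phi,\phi]\}. \tag{16}
$$

Here $A(c)=c\otimes c-|c|^2\mathrm{Id}/3$ and $B(c)=c(|c|^2-5)/2$.

At fixed $G$ and $|g|$, expand $\Phi$ in spherical harmonics of the direction of $g$. The bracket is diagonal in this expansion. Degree $l$ carries the nonnegative weight $\frac12v\int I(1-P_l(\cos\chi))\,d\Omega$, where $P_l$ is the Legendre polynomial. Keeping only the component $\Phi_2$ of degree two gives

$$[\phi,\phi]\ge\frac\pi2\,\mathbb E\left[vQ|\Phi_2|^2\right].$$

Now set

$$\Psi_\eta=A(g),\qquad \Psi_\lambda=\frac{3}{2\sqrt2}A(g)G.$$

Both have degree two in the direction of $g$, and both are symmetric in $c,c_*$. Averaging over $c_*$ gives $\mathbb E[\Psi_\eta\mid c]=A(c)/2$, and

$$
\mathbb E[g(g\cdot G)\mid c]=\frac{c(|c|^2-3)}{2\sqrt2},\qquad
\mathbb E[|g|^2G\mid c]=\frac{c(|c|^2+1)}{2\sqrt2}.
$$

Hence $\mathbb E[\Psi_\lambda\mid c]=B(c)/2$.

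Each linear term in (16) therefore equals $2\mathbb E[\Phi\cdot\Psi]=2\mathbb E[\Phi_2\cdot\Psi]$, with the corresponding $\Psi$. Completing the square bounds each supremum by

$$\frac2\pi\,\mathbb E\left[\frac{|\Psi|^2}{vQ}\right].$$

The averages of $|\Psi_\eta|^2$ and $|\Psi_\lambda|^2$ over $G$ are $\frac23|g|^4$ and $\frac34|g|^4$. Also $\mathbb E[|g|^3f(E)]=8\sqrt{2/\pi}\,\langle f\rangle$. This proves the upper bound in

$$
\frac5{16}\,\frac{3k_BT\,K}{\langle EQ\rangle}\ \le\ \eta,\ \hat\lambda\ \le\ \frac{16}{15\pi}K\langle Q^{-1}\rangle . \tag{17}
$$

The lower bound is the classical first approximation, obtained by taking $\phi$ proportional to $A$ or $B$.

We insert (7), (14) and (15) into (17), noting that $16/(15\pi\times0.907)<3/8$. We also insert (13) into (16), using the fact that the bracket increases with $I$.

**Theorem 3.** *The following hold at every temperature.*

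*(a) For every potential of Section 2,*

$$\eta,\ \hat\lambda\le1.2\,\eta_w .$$

*This is Eq. (1).*

*(b) For a regular potential, $\eta$ and $\lambda$ do not exceed the exact coefficients of isotropic scatterers with $I=R(4E)^2/4$. In particular, adding a monotone attractive tail to rigid spheres never increases either coefficient.*

*(c) For the potentials of Section 3-3,*

$$
\eta,\ \hat\lambda\ge\frac{5K/16}{1.71\,[D^2+M/(3k_BT)]},\qquad
D^2=\frac1{3k_BT}\left\langle\int_0^ER(E')^2\,dE'\right\rangle .
$$

*If the wall is rigid, they are also at least $\eta_w/[1+\pi M/(4d^2k_BT)]$.*

Rigid spheres have $\eta/\eta_w=f_\eta\approx1.0160$ and $\hat\lambda/\eta_w=f_\lambda\approx1.0252$ [14]. The constant in (a) is thus within a factor 1.19 of the best possible one.

For a rigid wall with any monotone attractive tail, (b) and (c) give

$$\frac{\eta_w}{1+\pi M/(4d^2k_BT)}\le\eta\le f_\eta\,\eta_w .$$

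The same holds for $\hat\lambda$ with $f_\lambda$. The lower bound has the form of Sutherland's law [9], but requires no expansion in the strength of the attraction.

### 4-2. The wall and the molecular parameters

When $M\ll k_BTD^2$, parts (a) and (c) enclose both coefficients between quantities that depend essentially on the wall alone. For LJ(15-6), as $T\to\infty$,

$$D^2\langle R^{-2}\rangle\to\frac{\Gamma(47/15)\,\Gamma(58/15)}{12\,(13/15)}\approx1.11 .$$

At sufficiently high temperature, both $\eta$ and $\hat\lambda$ therefore lie between $0.5\,\eta_w$ and $1.2\,\eta_w$.

Some information about the range of the well is indispensable for a lower bound. Start from LJ(15-6) and keep it unchanged for $r\le r_m$. Set it equal to $-\varepsilon$ on $[r_m,Lr_m]$ and to $u(r/L)$ beyond. This preserves the whole wall, as well as $\sigma$ and $\varepsilon$.

Trajectories with $b>Lr_m\sqrt{1+\varepsilon/E}$ meet only the stretched tail. By scaling, they contribute $L^2$ times a fixed function of $E$ to $Q$. That function is positive because distant trajectories have small nonzero deflections. Thus $Q(E)\to\infty$ as $L\to\infty$. Theorem 1 permits dominated convergence in (17), and so $\eta,\lambda\to0$.

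The conclusion of [1] therefore needs a qualification. The wall always sets a ceiling on the coefficients. It does not by itself set a positive floor, even when $\sigma$ and $\varepsilon$ are also given.

### 4-3. Alkali metal vapors

In the usual classical treatment, two alkali atoms collide on the singlet or triplet curve with weights $1/4$ and $3/4$. Theorem 1 applies to each curve. Equation (1) therefore holds with

$$R^2=\tfrac14R_{\rm singlet}^2+\tfrac34R_{\rm triplet}^2 .$$

It requires no knowledge of either well.

If $R^{-2}$ is concave in $E$, Jensen's inequality and $\langle E\rangle=3k_BT$ reduce (1) to

$$\eta,\ \hat\lambda\le\frac{3K}{8R(3k_BT)^2}. \tag{18}$$

A measured viscosity then bounds the wall radius from above, without any model for the attraction. The condition holds for LJ(15-6), whose positive part is increasing and convex in $r^{-2}$. Table 1 evaluates (18) with the parameters of [1].

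**Table 1.** Ceilings at 1000 K for any potential having the same $R(E)$ as the hybrid potential of [1].

| | K | Rb | Cs |
|---|---|---|---|
| $\sigma$ (Å) | 4.137 | 4.405 | 4.764 |
| $\varepsilon/k_B$ (K) | 974.89 | 901.57 | 842.157 |
| $\sigma/R(3k_BT)$ is at most | 1.061 | 1.064 | 1.067 |
| $\eta$ (μPa s) is at most | 42 | 55 | 59 |
| $\lambda$ (mW m⁻¹ K⁻¹) is at most | 34 | 20 | 14 |

These bounds do not compete in numerical accuracy with a fitted potential. For potassium, the calculation in [3] gives about 18 μPa s at this temperature. The gap is consistent with Theorem 3(c). LJ(15-6) has $M\approx3.2\,\varepsilon\sigma^2$, so over the temperatures studied in [1] the well term $M/(3k_BT)$ is comparable with the wall term $D^2$.

## 5. Conclusion

The role of the repulsive wall, inferred in [1] from fits for three metals, has been given an exact form for arbitrary spherical potentials. No outer structure can reduce the viscosity cross section below 90% of the rigid-sphere value set by the wall. The exact viscosity and thermal conductivity consequently obey the ceiling (1). For Lennard-Jones and Sutherland potentials, a comparison with rigid spheres holds at every angle with optimal constants.

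The results concern classical elastic collisions at zero density, and do not include dimers or quantum scattering. The best constant in Theorem 1 lies in $[0.907,1)$, and its exact value remains open.
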